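\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\BB{\mathcal B}
\def\EE{\mathcal E}
\def\cC{\mathcal C}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Balanced hyperbolicity and families of Moishezon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a holomorphic family of Moishezon manifolds, the parameters of the fibers which are
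not balanced hyperbolic are shown to form a closed analytic set. Thus balanced
hyperbolicity is an open condition in every family of projective manifolds, and it
persists under all small deformations of a projective manifold of general type. The
proof combines the duality between the balanced and the pseudoeffective cones with the
action of the monodromy on these cones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n\geq 2$. A class in $H^k(X,\RR)$ is
called hyperbolic if its representatives have bounded primitives on the universal cover
of $X$. Following Gromov \cite{gromov}, one says that $X$ is K\"ahler hyperbolic if it has
a hyperbolic K\"ahler class. In \cite{mp}, Marouani and Popovici introduced the
corresponding notion for the balanced metrics of Michelsohn \cite{michelsohn}: $X$ is
balanced hyperbolic if it has a Hermitian metric $\omega$ such that $\omega^{n-1}$ is
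closed and represents a hyperbolic class. The two notions agree on surfaces. In higher
dimensions the second one is much weaker, even for projective manifolds. For instance,
the product of two curves of genus at least two with any projective manifold is balanced
hyperbolic.

\smallskip

The behavior of these notions under deformations was recently studied by Fu and Wu
\cite{fuwu}. They proved that K\"ahler hyperbolicity is open, and that it is not closed.
For balanced hyperbolicity they found several sufficient conditions for stability, and
they proved openness for principal torus bundles over products of curves of genus at
least two. They also showed that openness fails in every dimension $n\geq5$. In their
examples the nearby fibers carry no balanced metric at all. This cannot happen if the
fibers are projective, or more generally Moishezon \cite{ab}, and the following question
remains.

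\begin{problem}
\label{problem}
Is balanced hyperbolicity an open condition in families of projective, or of Moishezon,
manifolds?
\end{problem}

The difficulty is cohomological. The hyperbolic classes form a subspace of
$H^{2n-2}(X,\RR)$ defined without reference to the complex structure. On a nearby fiber
the class $[\omega^{n-1}]$ may cease to be of type $(n-1,n-1)$, and nothing guarantees
that its $(n-1,n-1)$-component is hyperbolic. We answer Problem \ref{problem}
affirmatively, in a stronger form.

\begin{main}
\label{main-moishezon}
Let $f:\cX\to S$ be a holomorphic family of Moishezon manifolds over a reduced complex
space. Then
$$
\Sigma=\{t\in S\,|\,X_t\ \text{is not balanced hyperbolic}\}
$$
is a closed analytic subset of $S$.
\end{main}

No polarization is assumed, and there is no condition on the fundamental group or on the
Hodge numbers. For $n=2$, the openness of $S\setminus\Sigma$ is contained in \cite{fuwu}.
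Together with a theorem of Koll\'ar \cite{kollar}, Theorem \ref{main-moishezon} yields:

\begin{main}
\label{main-general-type}
Let $X$ be a balanced hyperbolic projective manifold. If $X$ is of general type, or if
$h^{2,0}(X)=0$, then all sufficiently small deformations of $X$ are balanced hyperbolic.
\end{main}

Instead of taking a Hodge component of $[\omega^{n-1}]$, we take its monodromy invariant
part in a suitable algebraic family. This class is hyperbolic, and it has the right type
on all the fibers. The main point is to show that it is balanced over a Zariski open set.
For this we use the duality between the balanced cone $\BB$ and the pseudoeffective cone,
which rests on the work of Witt Nystr\"om \cite{wn} and was extended to Moishezon
manifolds by Chiose, R\u asdeaconu and \c Suvaina \cite{crs}. In algebraic families the
argument gives a general property of the balanced cone.

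\begin{main}
\label{main-cone}
Let $g:\cY\to B$ be a smooth projective morphism of complex algebraic varieties, with
connected fibers of dimension $n\geq2$, and let $\mathbb V\subseteq R^{2n-2}g_*\RR$ be any
local subsystem. Then the set of points $b\in B$ such that
$\mathbb V_b\cap\BB_{Y_b}\neq\emptyset$ is Zariski open.
\end{main}

Here $\mathbb V$ need not be defined over $\mathbb Q$, nor be compatible with the Hodge
decomposition.

\smallskip

The same method applies to the weakly K\"ahler hyperbolic manifolds of Bei, Diverio,
Eyssidieux and Trapani \cite{bdet}, whose definition asks for a hyperbolic class which is
nef and big.

\begin{main}
\label{main-weak}
If one fiber of a smooth projective family over an irreducible algebraic variety is
weakly K\"ahler hyperbolic, then so is the very general fiber.
\end{main}

\section{Preliminaries}

All manifolds are assumed to be connected.

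\begin{defn}
Let $X$ be a compact complex manifold of dimension $n$.
\begin{itemize}
\item[i)] The class of a closed real $k$-form $\eta$ is hyperbolic if the lift of $\eta$
to the universal cover is the differential of a smooth form which is bounded for a metric
lifted from $X$. The space of such classes is denoted by $V^k(X)\subseteq H^k(X,\RR)$.
\item[ii)] A Hermitian metric $\omega$ is balanced if $d(\omega^{n-1})=0$. The manifold
$X$ is balanced hyperbolic if it has a balanced metric with
$[\omega^{n-1}]\in V^{2n-2}(X)$.
\item[iii)] A K\"ahler manifold $X$ is weakly K\"ahler hyperbolic if $V^2(X)$ contains a
nef and big $(1,1)$-class.
\end{itemize}
\end{defn}

Hyperbolicity depends neither on the representative nor on the metric, and it is
preserved under pull-back by smooth maps between compact manifolds. In particular,
$V^k(X)$ is stable under all the diffeomorphisms of $X$. Its behavior under modifications
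is as follows (compare \cite{fww}).

\begin{lemma}
\label{modification}
Let $\nu:Y\to X$ be a modification between compact complex manifolds. A class
$\gamma\in H^k(X,\RR)$ is hyperbolic if and only if $\nu^*\gamma$ is hyperbolic.
\end{lemma}

\begin{proof}
Suppose that $\nu^*\gamma$ is hyperbolic, and let $\eta$ represent $\gamma$. Since $\nu$
induces an isomorphism of fundamental groups, it lifts to an equivariant proper
modification $\tilde\nu:\widetilde Y\to\widetilde X$ of the universal covers. Write
$\tilde\nu^*\tilde\eta=d\beta$ with $\beta$ bounded. Then $d(\tilde\nu_*\beta)=\tilde\eta$,
and the current $\tilde\nu_*\beta$ has uniformly bounded mass on the translates of any
compact set.

Let $\mathsf R$ and $\mathsf K$ be de Rham's regularizing operators on $X$
\cite[\S15]{derham}. Thus $\mathsf R-\mathrm{Id}=d\mathsf K+\mathsf Kd$, the operator
$\mathsf R$ has a smooth kernel, and $\mathsf K$ preserves smooth forms. They can be chosen
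to enlarge supports arbitrarily little, and then they lift to $\widetilde X$. The form
$\mathsf R(\tilde\nu_*\beta)-\mathsf K\tilde\eta$ is a bounded smooth primitive of
$\tilde\eta$. The other implication is clear.
\end{proof}

\subsection{Positive cones}
Let $X$ be a Moishezon manifold of dimension $n$. By the $\partial\bar\partial$-lemma, its
cohomology has a Hodge decomposition, compatible with pull-backs and push-forwards, whose
summands are identified with the Bott--Chern and the Aeppli groups. We consider the
pseudoeffective and the balanced cones
\begin{align*}
\EE_X&=\{[T]\in H^{1,1}(X,\RR)\,|\,T\ \text{is a closed positive current}\},\\
\BB_X&=\{[\omega^{n-1}]\in H^{n-1,n-1}(X,\RR)\,|\,\omega\ \text{is a balanced metric}\}.
\end{align*}
Pseudoeffective classes are preserved under pull-back and push-forward by modifications.

We will say that a class $\gamma\in H^{2n-2}(X,\RR)$ is {\it positive} if $P\cdot\gamma>0$
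for all $P\in\EE_X\setminus\{0\}$. No condition is imposed here on the type of $\gamma$.

\begin{thm}
\label{duality}
On a Moishezon manifold $X$, the cone $\BB_X$ is the set of positive classes of type
$(n-1,n-1)$.
\end{thm}

Indeed, by Lamari's criterion \cite[Lemme 3.3]{lamari} the positive classes of type
$(n-1,n-1)$ form the Gauduchon cone, and by \cite{crs} this cone equals $\BB_X$ when $X$ is
Moishezon. The projective case comes from \cite{wn}, combined with \cite{toma, fuxiao}.

We also need the numerical criteria of Demailly and P\u aun \cite{dp}. Below, $F$ always
denotes an irreducible subvariety, and $d\geq1$ is its dimension.

\begin{thm}
\label{dp}
Let $\alpha$ be a real $(1,1)$-class on a compact K\"ahler manifold.
\begin{itemize}
\item[i)] If $\alpha$ is nef and $\alpha^d\cdot F>0$ for all $F$, then $\alpha$ is K\"ahler.
\item[ii)] If $\alpha\cdot\omega^{d-1}\cdot F\geq0$ for all $F$ and all K\"ahler classes
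$\omega$, then $\alpha$ is nef.
\end{itemize}
\end{thm}

The volume of a real $(1,1)$-class is a continuous function, which is positive exactly on
the big cone, i.e., on the interior of the pseudoeffective cone \cite{boucksom}. The next
statement is the asymptotic orthogonality of approximate Zariski decompositions. It was
proved for divisor classes in \cite{bdpp}, and for all classes in \cite{wn} and its
appendix by Boucksom.

\begin{thm}
\label{orthogonality}
Let $\alpha$ be a big real $(1,1)$-class on a projective manifold $Y$ of dimension $n$, and
let $\delta>0$. There exist a projective manifold $Z$, a birational morphism $\mu:Z\to Y$,
a K\"ahler class $A$ and an effective $\RR$-divisor $E$ on $Z$ such that
$$
\mu^*\alpha=A+[E],\qquad \vol(\alpha)-\delta\leq A^n\leq\vol(\alpha),\qquad
A^{n-1}\cdot E\leq\delta.
$$
\end{thm}

Finally, nef classes on a compact K\"ahler manifold satisfy the Khovanskii--Teissier
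inequality (see \cite{demailly-book}):
\begin{equation}
\label{kt}
\alpha\cdot\beta^{d-1}\cdot F\geq(\alpha^d\cdot F)^{\frac1d}(\beta^d\cdot F)^{\frac{d-1}d}.
\end{equation}

\subsection{Families}
A holomorphic family is a proper holomorphic submersion $f:\cX\to S$ with connected fibers
$X_t$. Locally on $S$, the fibers are given by complex structures $J_t$ on a fixed smooth
manifold $M$, which depend continuously on $t$. We identify their cohomology with that of
$M$.

If the fibers are Moishezon, the Hodge numbers are locally constant and the Hodge
decomposition varies continuously. In a smooth projective family, the K\"ahler cones form
an open subset of the bundle with fibers $H^{1,1}(X_t,\RR)$ \cite{ks}. The pseudoeffective
cones form a closed subset, by the weak compactness of positive currents of bounded mass.

\begin{lemma}
\label{nearby}
In a family of Moishezon manifolds, a class $\gamma\in\BB_{X_{t_0}}$ is positive on $X_t$
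for all $t$ close to $t_0$.
\end{lemma}

\begin{proof}
Let $\Omega=\omega^{n-1}$ represent $\gamma$, where $\omega$ is balanced on $X_{t_0}$. For
$t$ close to $t_0$, the component $\Omega_t$ of $\Omega$ of type $(n-1,n-1)$ for $J_t$ is
positive definite. If $T\neq0$ is a closed positive $(1,1)$-current on $X_t$, then
$[T]\cdot\gamma=\int_MT\wedge\Omega_t>0$.
\end{proof}

\section{Positive cones and monodromy}
\label{monodromy}

In this section $B$ is a smooth irreducible quasi-projective variety, $g:\cY\to B$ is a
smooth projective morphism with connected fibers of dimension $n$, and $H$ is the class of
a relatively ample line bundle.

\subsection{Invariant classes}
Fix a countable algebraically closed field $\Bbbk\subset\CC$ over which $g$ is defined. A
point $b\in B$ will be called {\it generic} if it lies in no proper closed algebraic subset
defined over $\Bbbk$. Generic points are dense in the Euclidean topology.

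Let $b$ be generic, and let $\mu:Z\to Y_b$ be a morphism from a projective manifold. These
data are defined over a finitely generated extension of $\Bbbk(b)\simeq\Bbbk(B)$ inside
$\CC$. Hence there exist, over $\Bbbk$, a smooth irreducible quasi-projective variety $R$, a
dominant morphism $R\to B$, a smooth projective family $\cZ\to R$ and a morphism
$\cZ\to\cY\times_BR$ over $R$, whose fiber at some generic point $r\in R$ above $b$ is
$\mu$. We say that $\mu$ is {\it spread out} over $R$. If $\mu$ is birational, we shrink $R$
so that all the maps between the fibers are birational.

A class in $H^\bullet(Y_b,\RR)$ will be called {\it invariant} if its orbit under
$\pi_1(B,b)$ is finite. The invariant classes form a subalgebra, which is the space of
fixed vectors of every sufficiently small subgroup $\Lambda\subseteq\pi_1(B,b)$ of finite
index. By Deligne's theorem \cite[4.2.6]{deligne}, applied on a finite \'etale cover of $B$,
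the group $\Lambda$ acts semisimply. So there is a unique $\Lambda$-equivariant projection
$$
\Pi:H^\bullet(Y_b,\RR)\to H^\bullet(Y_b,\RR)
$$
onto the invariant classes, and it does not depend on $\Lambda$.

\begin{lemma}
\label{projector}
The projection $\Pi$ has the following properties.
\begin{itemize}
\item[i)] It commutes with parallel transport, and it preserves every subspace which is
stable under the monodromy.
\item[ii)] It is unchanged by a dominant base change, and it commutes with the pull-back
and the push-forward by a morphism of smooth projective families.
\item[iii)] If $x$ and $y$ have complementary degrees, then $\Pi x\cdot y=x\cdot\Pi y$.
\item[iv)] It preserves the Hodge decomposition. An invariant class of type $(p,q)$ remains
of type $(p,q)$ under parallel transport.
\item[v)] If $b$ is generic, the class of every subvariety of $Y_b$ is invariant.
\end{itemize}
\end{lemma}

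\begin{proof}
The projection of a semisimple representation onto its fixed vectors commutes with all
equivariant maps. Also, a dominant morphism of smooth varieties maps the fundamental group
onto a subgroup of finite index. This gives i) and ii). Since the intersection form is
preserved by the monodromy, the invariant classes are orthogonal to $\ker\Pi$, and iii)
follows.

By the theorem of the fixed part \cite[4.1.2]{deligne}, the invariant classes form a Hodge
substructure whose Hodge decomposition is flat. Its orthogonal complement $\ker\Pi$ is then
a Hodge substructure as well, which proves iv). For v), spread out a resolution
$\mu:Z\to F\subseteq Y_b$. The class $[F]=\mu_*1$ extends to a flat section over $R$, so it
is fixed by a subgroup of finite index.
\end{proof}

\begin{prop}
\label{preserves}
Let $b\in B$ be generic.
\begin{itemize}
\item[i)] If $A$ is a K\"ahler class on $Y_b$, then $\Pi A$ is K\"ahler and
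$(\Pi A)^n\geq A^n$.
\item[ii)] If $P\in\EE_{Y_b}\setminus\{0\}$, then $\Pi P\in\EE_{Y_b}\setminus\{0\}$.
\end{itemize}
\end{prop}

\begin{proof}
i) Set $A_s=\Pi A+sH=\Pi(A+sH)$, and let $s_0$ be the infimum of the numbers $s\geq0$ for
which $A_s$ is K\"ahler. For any $F\subseteq Y_b$, the class $A_s^{d-1}\cdot[F]$ is
invariant. If $s>s_0$, Lemma \ref{projector} iii) and \eqref{kt} give
$$
A_s^d\cdot F=(A+sH)\cdot A_s^{d-1}\cdot F\geq A\cdot A_s^{d-1}\cdot F
\geq(A^d\cdot F)^{\frac1d}(A_s^d\cdot F)^{\frac{d-1}d}.
$$
Hence $A_s^d\cdot F\geq A^d\cdot F>0$. Letting $s\to s_0$, we get the same inequality for
the nef class $A_{s_0}$, which is therefore K\"ahler by Theorem \ref{dp} i). As the K\"ahler
cone is open, $s_0=0$.

ii) Suppose first that $P$ is big. Write $\mu^*P=A+[E]$ as in Theorem \ref{orthogonality},
and spread out $\mu$. By Lemma \ref{projector} ii) and v) we have $\mu^*\Pi P=\Pi A+[E]$.
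Part i), applied to $\cZ\to R$, shows that $\Pi A$ is K\"ahler. Therefore $\Pi P$ is
pseudoeffective, and by continuity $\Pi(\EE_{Y_b})\subseteq\EE_{Y_b}$. Finally,
$\Pi P\cdot H^{n-1}=P\cdot H^{n-1}>0$ for every $P\in\EE_{Y_b}\setminus\{0\}$.
\end{proof}

\subsection{K\"ahler classes over a Zariski open set}
Demailly and P\u aun \cite{dp} described the variation of the K\"ahler cone away from a
countable union of subvarieties of the base. We need to remove only one subvariety, for a
class which may be transcendental. The following lemma confines the obstructions to a
bounded family.

\begin{lemma}
\label{hypersurface}
Let $W$ be a projective manifold of dimension $k\geq1$, and let $L$ be a very ample line
bundle such that $T_W\otimes L$ is globally generated. Let $\alpha\in\EE_W$ be such that
$L-\alpha$ is a K\"ahler class. For every integer $m\geq1$ there is a divisor
$D\in|K_W+(m+k)L|$ such that
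$$
\Big(\alpha+\frac kmL\Big)\cdot\omega^{d-1}\cdot F\geq0
$$
for every nef class $\omega$ and every $F\not\subseteq D$.
\end{lemma}

\begin{proof}
Let $T$ be a closed positive current in $\alpha$, and let $\mathcal J$ be the multiplier
ideal of $mT$. The sum of $T$ and a K\"ahler form in $L-\alpha$ is the curvature of a
singular metric on $L$. By Nadel's vanishing theorem (see \cite{demailly-book}),
$$
H^i\big(W,\cO(K_W+(m+k-i)L)\otimes\mathcal J\big)=0,\qquad 1\leq i\leq k.
$$
By Castelnuovo--Mumford regularity, $\cO(K_W+(m+k)L)\otimes\mathcal J$ is globally
generated. Let $D$ be the divisor of a non-zero section. By Skoda's lemma, $D$ contains
the set $E_c(T)$ of points where the Lelong number of $T$ is at least $c=k/m$.

Let $u$ be a K\"ahler form in $c_1(L)$. Since $T_W\otimes L$ is globally generated, the
tautological bundle $\cO_{T_W}(1)$ has a metric whose curvature is bounded below by the
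pull-back of $-u$. Demailly's regularization theorem \cite[Theorem 1.1]{demailly-reg} then
provides closed currents $T_j\in\alpha$, smooth outside $E_c(T)$, such that
$T_j\geq-(c+\varepsilon_j)u$ and $\varepsilon_j\to0$. If $F\not\subseteq D$, the positive
current $T_j+(c+\varepsilon_j)u$ can be pulled back to a resolution of $F$. We intersect
its class with $\omega^{d-1}$ and let $j\to\infty$.
\end{proof}

\begin{prop}
\label{kahler-open}
Let $A$ be a global flat section of $R^2g_*\RR$ which is a K\"ahler class on one fiber. Then
$A$ is K\"ahler on all the generic fibers, and on all the fibers over a dense Zariski open
subset of $B$.
\end{prop}

\begin{proof}
The class $A$ has type $(1,1)$ everywhere, so it is K\"ahler over a non-empty Euclidean
open set $O\subseteq B$. Let $b$ be generic, and spread out a resolution of a subvariety
$F\subseteq Y_b$. Since the image of $R$ meets $O$, some parallel transport of $[F]$ is the
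class of a non-zero effective cycle in a fiber over $O$. Hence $(A+sH)^d\cdot F>0$ for all
$s\geq0$. Theorem \ref{dp} i), applied at the least $s\geq0$ for which $A+sH$ is nef on
$Y_b$, shows that $A$ is K\"ahler on $Y_b$.

By \cite[4.1.1]{deligne}, $A$ is induced by a real $(1,1)$-class on a smooth projective
compactification of $\cY$. We can therefore choose $H$ so that $H-A$ is K\"ahler on every
fiber. Let $\varepsilon>0$ be so small that $\alpha=A-2\varepsilon H$ is K\"ahler on one
fiber, and hence on all the generic ones. Call a subvariety $F\subseteq Y_b$ {\it good} if
$$
(\alpha+\varepsilon H)\cdot\omega^{d-1}\cdot F\geq0
$$
for every K\"ahler class $\omega$ on $Y_b$. We prove the following statement by induction on
$k$.

\smallskip

$(*_k)$ {\it Let $R\to B$ be a morphism of algebraic varieties, and let
$\cV\subseteq\cY\times_BR$ be a closed algebraic subset whose fibers $V_r$ have dimension at
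most $k$. There is a dense Zariski open set $B'\subseteq B$ such that, for every $r$ above
$B'$, all the subvarieties $F\subseteq V_r$ are good.}

\smallskip

There is nothing to prove for $k=0$. For $k\geq1$ we use a second induction, on the
dimension of $R$. We may assume that $R$ is irreducible and dominates $B$. By the second
induction, we are free to replace $R$ by a smooth irreducible affine variety which is
\'etale over it. We can thus resolve simultaneously the $k$-dimensional components of the
fibers. The other components are covered by $(*_{k-1})$. We are reduced to the case where
$\cV$ is the image of a smooth projective family $\cW\to R$, with connected fibers of
dimension $k$, under a morphism $\varphi$ which is birational onto $V_r$ on each fiber
$W_r$.

The class $\varphi^*\alpha$ is nef on $W_r$ whenever $r$ lies above a generic point of $B$.
Such points are dense, so $\varphi^*\alpha$ is pseudoeffective on every $W_r$. Choose a
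relatively very ample line bundle $L$ on $\cW$ such that $T_{W_r}\otimes L$ is globally
generated and $L-\varphi^*H$ is ample on every fiber. Then
$$
L-\varphi^*\alpha=(L-\varphi^*H)+\varphi^*(H-\alpha)
$$
is K\"ahler on every fiber. Since $\varphi^*H$ is relatively big, after shrinking $R$ we find
an integer $a\geq1$ and an algebraic family of effective divisors
$G_r\in|a\varphi^*H-L|$ on the fibers $W_r$. Fix $m$ with $k/m\leq\varepsilon/a$.

For each $r$, let $D_r$ be the divisor given by Lemma \ref{hypersurface} for the class
$\varphi^*\alpha$. Suppose that $F\subseteq V_r$ is not contained in
$\varphi(G_r\cup D_r)$. Choose a subvariety $F'\subseteq W_r$ of dimension $d$ which maps
onto $F$. Then $F'\not\subseteq G_r\cup D_r$, and so
$$
\varphi^*(\alpha+\varepsilon H)\cdot(\varphi^*\omega)^{d-1}\cdot F'
=\Big(\varphi^*\alpha+\frac\varepsilon aL+\frac\varepsilon aG_r\Big)\cdot
(\varphi^*\omega)^{d-1}\cdot F'\geq0.
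$$
Thus $F$ is good. The remaining subvarieties lie in one of the sets
$$
\varphi(G_r\cup D),\qquad r\in R,\quad D\in|K_{W_r}+(m+k)L|.
$$
Since $m$ does not depend on $r$, these sets form an algebraic family, parametrized by a
projective bundle over $R$. Their dimension is at most $k-1$, and $(*_{k-1})$ applies to
them. This proves $(*_k)$.

Now take $R=B$ and $\cV=\cY$. By Theorem \ref{dp} ii), the class
$\alpha+\varepsilon H=A-\varepsilon H$ is nef over $B'$. Hence $A$ is K\"ahler over $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-weak}]
After restricting to an affine open set and resolving singularities, we may assume that
the base $B$ is as above. Let $\alpha\in V^2(Y_{b_0})$ be nef and big. The monodromy is
induced by diffeomorphisms, so $\alpha'=\Pi\alpha$ is hyperbolic by Lemma \ref{projector}
i). After a finite \'etale base change, $\alpha'$ is a global flat section, of type $(1,1)$
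everywhere.

Fix $\varepsilon>0$. For $b$ close to $b_0$, the $(1,1)$-component $A_b$ of
$\alpha+\varepsilon H$ on $Y_b$ is K\"ahler, and $\Pi A_b=\alpha'+\varepsilon H$ by Lemma
\ref{projector} iv). If moreover $b$ is generic, Proposition \ref{preserves} shows that
$\alpha'+\varepsilon H$ is K\"ahler on $Y_b$ and that $(\alpha'+\varepsilon H)^n\geq A_b^n$.
By Proposition \ref{kahler-open}, this class is K\"ahler on every generic fiber. Letting
$b\to b_0$ and then $\varepsilon\to0$, we see that on every generic fiber $\alpha'$ is nef and
$(\alpha')^n\geq\alpha^n>0$. It is therefore big \cite{dp}.
\end{proof}

\subsection{Balanced classes over a Zariski open set}
Fix a generic point $b\in B$. Let $\cC_b$ be the set of invariant classes
$c\in H^{n-1,n-1}(Y_b,\RR)$ with the following property: there is a dense Zariski open set
$B'\subseteq B$ such that every parallel transport of $c$ to a fiber $Y_{b'}$, with
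$b'\in B'$, belongs to $\BB_{Y_{b'}}$. It is a convex cone, and it contains $H^{n-1}$.

We adapt to invariant classes the duality argument of Boucksom, Demailly, P\u aun and
Peternell \cite{bdpp}.

\begin{lemma}
\label{invariant-duality}
Let $P\in H^{1,1}(Y_b,\RR)$ be an invariant class such that $P\cdot c\geq0$ for all
$c\in\cC_b$. Then $P$ is pseudoeffective.
\end{lemma}

\begin{proof}
Let $\mu:Z\to Y_b$ be a birational morphism from a projective manifold, spread out over
$R$, and let $A$ be an invariant K\"ahler class on $Z$. We first show that
\begin{equation}
\label{in-cone}
c=\mu_*(A^{n-1})\in\cC_b.
\end{equation}
After replacing $R$ by a finite \'etale cover, $A$ extends to a flat section $(A_r)$. By
Proposition \ref{kahler-open}, it is K\"ahler over a dense Zariski open set $R'\subseteq R$.
For $r\in R'$, the class $c_r=\mu_{r*}(A_r^{n-1})$ is positive, because
$Q\cdot c_r=\mu_r^*Q\cdot A_r^{n-1}>0$ for every non-zero pseudoeffective class $Q$. By
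Theorem \ref{duality}, it is balanced.

The pairs $(b',c')$, where $c'$ is a parallel transport of $c$ to $Y_{b'}$, form a connected
finite \'etale cover $\widehat B\to B$. The map $r\mapsto c_r$ lifts $R\to B$ to a dominant
morphism $R\to\widehat B$. The image of $R'$ contains the complement of a proper closed
algebraic subset of $\widehat B$. Removing from $B$ the image of that subset, we obtain
\eqref{in-cone}.

Suppose now that $P$ is not pseudoeffective. There is $s>0$ such that $P+sH$ lies on the
boundary of $\EE_{Y_b}$. For $\varepsilon>0$, the class $\alpha=P+(s+\varepsilon)H$ is big and
invariant. Apply Theorem \ref{orthogonality} with $\delta=\frac12\vol(\alpha)$, so that
$A^{n-1}\cdot E\leq A^n$, and spread out $\mu$. The K\"ahler class $A=\mu^*\alpha-[E]$ is
invariant by Lemma \ref{projector}. Hence $\mu^*P\cdot A^{n-1}\geq0$ by \eqref{in-cone}, and
\eqref{kt} gives
$$
2A^n\geq\mu^*\alpha\cdot A^{n-1}\geq s\,\mu^*H\cdot A^{n-1}
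\geq s\,(H^n)^{\frac1n}(A^n)^{\frac{n-1}n}.
$$
Therefore $\vol(\alpha)\geq A^n\geq(s/2)^nH^n$. This is impossible for small $\varepsilon$,
since $\vol(P+sH)=0$.
\end{proof}

For later use with Moishezon manifolds, we allow a modification in the next statement.

\begin{prop}
\label{key}
Let $\nu:Y_b\to X$ be a modification onto a compact complex manifold, and set
$\pi=\nu_*\Pi\nu^*$. Then, in degrees $2$ and $2n-2$,
\begin{equation}
\label{intertwine}
\nu^*\pi=\Pi\nu^*,\qquad\pi\nu_*=\nu_*\Pi,\qquad\pi x\cdot y=x\cdot\pi y.
\end{equation}
Moreover, if $\gamma\in H^{2n-2}(X,\RR)$ is positive and $\pi\gamma$ has type $(n-1,n-1)$,
then $\pi\gamma\in\nu_*\cC_b$.
\end{prop}

\begin{proof}
Since $\nu_*\nu^*=\mathrm{Id}$, the cohomology of $Y_b$ is the orthogonal direct sum of the
image of $\nu^*$ and the kernel of $\nu_*$. In degree $2$, this kernel is spanned by the
classes of the exceptional divisors. In degree $2n-2$ it is, by duality, a rational Hodge
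substructure of type $(n-1,n-1)$. By the hard Lefschetz theorem and the Lefschetz theorem
on $(1,1)$-classes, its elements are linear combinations of classes of curves. Lemma
\ref{projector} v) shows that $\Pi$ is the identity on both kernels. By Lemma
\ref{projector} iii), $\Pi$ then preserves the image of $\nu^*$, and \eqref{intertwine}
follows. In particular, $\pi$ is a projection which preserves the Hodge decomposition.

If $P\in\EE_X\setminus\{0\}$, then $\nu^*\pi P=\Pi\nu^*P$ is non-zero and pseudoeffective by
Proposition \ref{preserves}. So $\pi P\in\EE_X\setminus\{0\}$, and
\begin{equation}
\label{still-positive}
P\cdot\pi\gamma=\pi P\cdot\gamma>0.
\end{equation}

The class $\pi\gamma$ and the convex cone $\nu_*\cC_b$ lie in the space
$\pi(H^{n-1,n-1}(X,\RR))$, whose dual is $\pi(H^{1,1}(X,\RR))$. If
$\pi\gamma\notin\nu_*\cC_b$, the separation theorem gives a non-zero class
$P\in\pi(H^{1,1}(X,\RR))$ such that
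$$
P\cdot\pi\gamma\leq0\leq P\cdot\nu_*c\qquad\text{for all }c\in\cC_b.
$$
The class $\nu^*P$ is invariant, so it is pseudoeffective by Lemma
\ref{invariant-duality}. Hence $P\in\EE_X\setminus\{0\}$, which contradicts
\eqref{still-positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cone}]
By Noetherian induction, it is enough to prove the following: if $B$ is irreducible and
there is a class $\gamma\in\mathbb V_{b_0}\cap\BB_{Y_{b_0}}$, then $\mathbb V$ meets the
balanced cone over a dense Zariski open set. Replacing $B$ by a resolution of an affine
neighborhood of $b_0$, we are in the setting of this section.

By Lemma \ref{projector}, all the parallel transports of $\Pi\gamma$ belong to $\mathbb V$ and
have type $(n-1,n-1)$. By Lemma \ref{nearby}, $\gamma$ is positive on some generic fiber $Y_b$
close to $Y_{b_0}$. Proposition \ref{key}, with $\nu$ the identity, gives
$\Pi\gamma\in\cC_b$.
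\end{proof}

\section{Balanced hyperbolicity in Moishezon families}

A small holomorphic family has no monodromy of its own, so we first relate it to an
algebraic family. For an irreducible germ $(S,0)$, we always use irreducible Stein
representatives over which the family is differentiably trivial. The first half of the
next proof is a known Baire category argument; see Rao and Tsai \cite{raotsai}.

\begin{lemma}
\label{model}
Let $f:\cX\to S$ be a family of Moishezon manifolds over an irreducible germ $(S,0)$. After
shrinking $S$, there exist a connected manifold $S^\circ\subseteq S$ whose complement is a
nowhere dense analytic set, a family $g:\cY\to B$ as in Section \ref{monodromy}, and a
holomorphic map $\kappa:S^\circ\to B$, such that:
\begin{itemize}
\item[i)] there is a holomorphic map $\cY\times_BS^\circ\to f^{-1}(S^\circ)$ over $S^\circ$
whose fibers $\nu_t:Y_{\kappa(t)}\to X_t$ are modifications;
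\item[ii)] the preimage under $\kappa$ of any proper closed algebraic subset of $B$ is
contained in a nowhere dense analytic subset of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
The Hodge numbers are constant and $S$ is reduced, so $R^2f_*\cO_\cX$ is locally free and
commutes with base change. Each $\xi\in H^2(M,\ZZ)$ defines an integral class on $\cX$, and
hence an element of $H^2(\cX,\cO_\cX)=H^0(S,R^2f_*\cO_\cX)$. Let $S_\xi$ be its zero set. If
$S_\xi=S$, choose a line bundle $L_\xi$ on $\cX$ with first Chern class $\xi$.

Consider the sets $S_\xi\neq S$, and the loci where one of the sheaves $f_*L_\xi^{\otimes m}$
does not commute with base change. They are contained in countably many nowhere dense
analytic sets, so we can choose a smooth point $t\in S$ outside all of them. Let $\xi$ be the
Chern class of a big line bundle on $X_t$. Then $t\in S_\xi$, and therefore $S_\xi=S$. On a
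Moishezon manifold bigness depends only on the Chern class, so $L_\xi$ is big on $X_t$. The
sections of its powers on $X_t$ extend to $\cX$. We obtain a meromorphic map
$\cX\dashrightarrow S\times\PP^N$ over $S$ which is generically finite onto its image.

The Stein factorization of the projection of its graph is bimeromorphic to $\cX$ and
projective over $S$. By Hironaka's Chow lemma \cite{hironaka} and resolution of
singularities, after shrinking $S$ there are a closed submanifold
$\cX'\subseteq S\times\PP^{N'}$ and a modification $\cX'\to\cX$ over $S$. Outside a nowhere
dense analytic subset, $S$ is smooth, $\cX'\to S$ is a submersion, and the maps
$X'_t\to X_t$ are modifications.

By the flattening theorem \cite{hironaka}, $t\mapsto X'_t$ is a meromorphic map $\kappa$ from
$S$ to a Hilbert scheme of $\PP^{N'}$. Let $\overline B$ be the Zariski closure of its image,
which is an irreducible projective variety. Since $\kappa$ is meromorphic and its image is
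Zariski dense, the preimage of a proper closed algebraic subset of $\overline B$ is contained
in a nowhere dense analytic subset of $S$. Take for $B$ a smooth dense Zariski open subset of
$\overline B$ over which the universal family $\cY$ is smooth. Removing from $S$ a suitable
nowhere dense analytic subset gives $S^\circ$, which is connected because $S$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-moishezon}]
Assume first that $S$ is as in Lemma \ref{model}, and that $\Sigma\neq S$. Choose a point
$t_0\in S$, not necessarily in $S^\circ$, and a class
$$
\gamma\in V^{2n-2}(M)\cap\BB_{X_{t_0}}.
$$
We will show that $\Sigma$ is contained in a nowhere dense analytic subset of $S$.

For $s\in S^\circ$, the maps $\nu_s^*$, $\Pi$ and $\nu_{s*}$ commute with parallel transport.
Since $S^\circ$ is connected, the endomorphism
$$
\pi=\nu_{s*}\Pi\nu_s^*:H^\bullet(M,\RR)\to H^\bullet(M,\RR)
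$$
does not depend on $s$. By Lemma \ref{model} ii) and Baire's theorem, the points of $S^\circ$
with generic image in $B$ are dense in $S$. Using Lemma \ref{nearby}, we fix such a point $t$
for which $\gamma$ is positive on $X_t$, and we set $b=\kappa(t)$.

\medskip

{\it Step 1.} The class $\pi\gamma$ is hyperbolic. Indeed, $\nu_t^*\gamma$ belongs to
$V^{2n-2}(Y_b)$. This subspace is stable under the monodromy of $g$, which is induced by
diffeomorphisms of $Y_b$. By Lemma \ref{projector} i) and \eqref{intertwine}, it contains
$\Pi\nu_t^*\gamma=\nu_t^*\pi\gamma$. Lemma \ref{modification} gives
$\pi\gamma\in V^{2n-2}(M)$.

\medskip

{\it Step 2.} The class $\pi\gamma$ has type $(n-1,n-1)$ on $X_t$. To see this, let
$\sigma\in H^{2,0}(X_t)$. By Lemma \ref{projector} iv), all the parallel transports of
$\Pi\nu_t^*\sigma$ have type $(2,0)$. Hence $\pi\sigma$ has type $(2,0)$ on $X_s$ for every
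$s\in S^\circ$, and by continuity also on $X_{t_0}$. On that fiber $\gamma$ has type
$(n-1,n-1)$, so
$$
\sigma\cdot\pi\gamma=\pi\sigma\cdot\gamma=0.
$$
A real class of degree $2n-2$ which is orthogonal to $H^{2,0}(X_t)$ has type $(n-1,n-1)$.

\medskip

{\it Step 3.} By Proposition \ref{key}, $\pi\gamma=\nu_{t*}c$ for some $c\in\cC_b$. Let
$B'\subseteq B$ be the dense Zariski open set attached to $c$, and let $s\in\kappa^{-1}(B')$.
Transporting $c$ along the image of a path from $t$ to $s$ in $S^\circ$, we get a class
$c_s\in\BB_{Y_{\kappa(s)}}$ with $\nu_{s*}c_s=\pi\gamma$. Thus $\pi\gamma$ has type
$(n-1,n-1)$ on $X_s$, and
$$
P\cdot\pi\gamma=\nu_s^*P\cdot c_s>0\qquad\text{for all }P\in\EE_{X_s}\setminus\{0\}.
$$
By Theorem \ref{duality}, $\pi\gamma\in\BB_{X_s}$. Together with Step 1, this shows that $X_s$
is balanced hyperbolic. By Lemma \ref{model} ii), $\Sigma$ is contained in a nowhere dense
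analytic subset of $S$.

\medskip

{\it Step 4.} Now let $S$ be arbitrary. We show that the germ of $\Sigma$ at any point
$0\in S$ is analytic, by induction on the dimension of $(S,0)$. The case of dimension zero is
trivial. Treating the irreducible components of the germ separately, we may assume that $S$
is as in Lemma \ref{model}. Either $\Sigma=S$, or the previous steps show that $\Sigma$ is
contained in an analytic subset $S_1\subset S$ of smaller dimension. In the second case, the
germ of $\Sigma$ is empty if $0\notin S_1$, and otherwise the induction hypothesis applies to
the family over $(S_1,0)$. Hence $\Sigma$ is a closed analytic subset of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-general-type}]
If $X$ is of general type, its small deformations are projective by Koll\'ar's theorem
\cite{kollar}. If $h^{2,0}(X)=0$, they are K\"ahler manifolds with $h^{2,0}=0$ \cite{ks}, hence
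projective by Kodaira's embedding theorem. In both cases Theorem \ref{main-moishezon} applies
near the central fiber.
\end{proof}

\begin{rmk}
The examples in \cite{fuwu} show that $\Sigma$ can be a non-empty proper subset of a
connected base, already for families of projective surfaces. They also show that Theorem
\ref{main-moishezon} does not extend to arbitrary compact complex manifolds.
\end{rmk}

\begin{rmk}
Our argument requires the nearby fibers to be Moishezon, and not only the central one, since
the monodromy comes from the Hilbert scheme in Lemma \ref{model}. We do not settle whether
balanced hyperbolicity persists under the non-algebraic small deformations of a K\"ahler
manifold.
\end{rmk}

\end{document}
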